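\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Tt}{\mathsf{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\blam}{\boldsymbol{\lambda}}

\begin{document}

\title{Capacity of Cellular Massive MIMO Systems with Unknown Spatial Correlation}
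\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive multiple-input--multiple-output (MIMO) systems can overcome pilot contamination in two ways. Large-scale fading decoding (LSFD) requires cooperating base stations (BSs) and one gain per link. Correlation-aware combining works without cooperation, but it requires an $M\times M$ matrix per link, where $M$ is the number of antennas. These matrices must be learned within the $S$ coherence blocks for which they stay valid, and this paper determines what that costs. For correlated Rayleigh fading whose eigenvectors are unknown and change every $S$ blocks, we obtain the uplink capacity region of a cluster of BSs to within a gap that depends on neither $M$ nor $S$. A real signal dimension that the large-scale fading coefficients can resolve carries $\frac12\log M$ bits. A dimension that only the spatial correlation can resolve carries $\frac12\log\min(M,S)$ bits. The converse covers all codes and all receivers. When enough users outside the cluster interfere and the correlation matrices are linearly independent, every user has capacity $\eta\log\min(M,S)+O(1)$ with an explicit $\eta$. The capacity that is unlimited with known statistics is then bounded in $M$ for every finite $S$, and $S$ of order $M$ is necessary and sufficient to recover it. We also show that the best SINR of linear decoding is of order $M$, $\min(M,S)$, or $1$, according to a simple criterion.
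\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, Large-Scale Fading Decoding, Pilot Contamination, Covariance Estimation, Capacity Region.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{A}{base} station (BS) with $M$ antennas can serve many users at once if it can tell their channels apart. A coherence block has room for only a limited number of orthogonal pilots, so a large network must reuse them. Users that share a pilot interfere coherently. With conventional processing, this \emph{pilot contamination} keeps the spectral efficiency (SE) bounded as $M\to\infty$ \cite{Marzetta10}.

Two remedies are known to remove the bound. In \emph{large-scale fading decoding} (LSFD), a central station combines the outputs of several BSs with weights that depend on the path losses \cite{Ashikhmin12,Adhikary17}. Van Chien, Moll\'en, and Bj\"ornson \cite{Chien19} extended LSFD to spatially correlated channels. They compared receivers that know the full correlation matrices with receivers that know only the diagonals. The second remedy uses the correlation itself. Bj\"ornson, Hoydis, and Sanguinetti \cite{BHS18} proved that a single BS attains an unbounded SE if the correlation matrices of the pilot-sharing users are asymptotically linearly independent. The relation between the two remedies is studied in \cite{SBH19}.

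The remedies differ greatly in what the receiver must know. LSFD can work with one number per link. The result of \cite{BHS18} presumes $M^2$ numbers per link, or $M$ numbers if the diagonals alone are linearly independent. Since users move, these numbers remain valid for a finite number $S$ of coherence blocks, while $M$ is sent to infinity. How to acquire them is a central question in the overview \cite{SBH20}. Estimators are proposed in \cite{BSD16,NJU18,UV18}, and the SE of specific estimators is computed in \cite{KUV19}. These are achievability results. They leave open whether a better estimator, a blind nonlinear receiver such as \cite{Muller14}, or a better code would make the knowledge unnecessary.

Information-theoretic studies treat the fading realizations as unknown, but the statistics as known. This holds for the classical block-fading results \cite{MH99,ZT02}, for the scaling laws under strong correlation in \cite{Nam18}, and for the limits of cooperation at high power in \cite{LHA13}. The work closest to ours in method is that of Yang and Combes \cite{YC25}. Building on \cite{CB94}, they show that a point-to-point channel with many receive antennas carries $\frac12\log M$ bits per identifiable real parameter. We are not aware of any converse that accounts for learning the correlation matrices.

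A toy example shows what is at stake. One BS hears two users on the same pilot and observes $\vc y=\vc h_1+\vc h_2+\vc n$, where $\vc h_i\sim\CN(\vc 0,\vc R_i)$. The combiner $\vc v=\vc A\vc y$, with $\vc A$ Hermitian, has the mean gains
\begin{equation}
\Exp\{\vc v^\Hh\vc h_i\}=\tr(\vc A\vc R_i),\qquad i=1,2.
\end{equation}
If $\vc R_1$ and $\vc R_2$ are far from proportional, a linear combination $\vc A$ of them gives the gains $M$ and $0$. The remaining interference and noise have power of order $\|\vc A\|_F^2$, which is of order $M$. Now replace $\vc A$ by a sample average over $S$ blocks. This adds an error whose squared norm is of order $M^2/S$, so the signal-to-interference-and-noise ratio (SINR) behaves like
\begin{equation}\label{eq:toy}
\frac{M^2}{M+M^2/S}=\frac{MS}{M+S}.
\end{equation}
This rough calculation concerns one receiver. We prove that the order of \eqref{eq:toy} is a property of the channel.

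\subsection{Main Contributions}
We let the receiver know everything about the correlation matrices except for one unitary rotation per BS, which changes every $S$ blocks. The results are as follows.
\begin{itemize}
\item The optimal SINR of linear decoding is determined up to a constant factor, over all ways of estimating the correlation (Theorem~\ref{th:linear}). It grows like $M$ only if LSFD can separate the user from those who share its pilot. Otherwise it is $O(\min(M,S))$.
\item The capacity region is determined to within a gap that is independent of $M$ and $S$, for any numbers of BSs, users, and pilots, including no pilots (Theorem~\ref{th:cap}). This is the main result. Its converse rests on a coupling of Gram matrices (Lemma~\ref{le:KL}).
\item A cluster of BSs that hears enough outside users is shown to have a bounded capacity as $M\to\infty$ with $S$ fixed, even with linearly independent correlation matrices (Corollary~\ref{co:ceiling}). The ceiling grows like $\log S$, with an explicit pre-log factor.
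\end{itemize}

Section~\ref{sec:model} gives the model, Section~\ref{sec:linear} treats linear decoding, and Section~\ref{sec:cap} presents the capacity region. Section~\ref{sec:cons} evaluates it for cellular networks, and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\textbf{Notation}: The superscripts $*$, $\Tt$, $\Hh$, and $\dagger$ denote conjugate, transpose, conjugate transpose, and pseudoinverse. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The relative entropy is $\mathrm{KL}(\cdot\|\cdot)$, and $\log$ has base two. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the other model parameters, but never on $M$ or $S$, and the same holds for the constants in $O(\cdot)$ and $\Theta(\cdot)$. Finally, $M_S\triangleq\min(M,S)$.

\section{System Model}\label{sec:model}
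A cluster of $L$ BSs with $M$ antennas each is connected to a central station. The case $L=1$ means no cooperation. The cluster hears $N$ single-antenna users. A coherence block has $T$ symbols, and $S$ consecutive blocks form a \emph{period}. In block $s$ of a period, user $k$ sends $\vc x_{k,s}\in\mathbb C^T$, and BS $l$ receives
\begin{equation}\label{eq:channel}
\vc Y_s^l=\sum_{k=1}^N\vc h_{k,s}^l\vc x_{k,s}^\Hh+\vc N_s^l\in\mathbb C^{M\times T},
\end{equation}
where the noise entries are independent $\CN(0,1)$.

\subsection{Unknown Spatial Correlation}
Within a period, the correlation matrices are
\begin{equation}\label{eq:rot}
\vc R_k^l=\vc U_l\bar{\vc R}_k^l\vc U_l^\Hh .
\end{equation}
The matrices $\bar{\vc R}_k^l\succeq\vc 0$ are deterministic and known. The unitary matrices $\vc U_1,\ldots,\vc U_L$ are unknown, Haar distributed, and independent across BSs and periods. Given these, the channels $\vc h_{k,s}^l\sim\CN(\vc 0,\vc R_k^l)$ are independent over $k$, $s$, and $l$. Their realizations are also unknown.

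The receiver thus knows all eigenvalues, and even how the eigenspaces of different users lie relative to each other. It does not know how they lie relative to its array. Our converses therefore also apply to a receiver that knows less. Two quantities are unaffected by the rotations:
\begin{equation}
\beta_k^l=\frac{\tr(\vc R_k^l)}{M},\qquad
G_{kj}=\frac1M\sum_{l=1}^L\tr(\vc R_k^l\vc R_j^l).
\end{equation}
The large-scale fading coefficients of user $k$ form the \emph{gain vector} $\vc b_k=[\beta_k^1,\ldots,\beta_k^L]^\Tt$. We set $\vc B=[\vc b_1,\ldots,\vc b_N]$, $\vc G=[G_{kj}]$, and $\bar{\vc R}_k=\operatorname{diag}(\bar{\vc R}_k^1,\ldots,\bar{\vc R}_k^L)$.

\begin{assumption}\label{as:1}
The gain vectors are nonzero and do not depend on $M$. There are numbers $\rho,\kappa>0$ and a subspace $\cN\subseteq\mathbb R^N$, none of which depends on $M$, such that $\|\bar{\vc R}_k\|\le\rho$ for all $k$ and
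\begin{align}
\sum_k\lambda_k\bar{\vc R}_k&=\vc 0&&\text{for }\blam\in\cN,\label{eq:null}\\
\frac1M\Big\|\sum_k\lambda_k\bar{\vc R}_k\Big\|_F^2&\ge\kappa\|\blam\|^2&&\text{for }\blam\perp\cN.\label{eq:indep}
\end{align}
\end{assumption}

The case $\cN=\{\vc 0\}$ is asymptotic linear independence in the sense of \cite{BHS18}. By a Vandermonde argument, it holds for $M\ge N$ in the exponential model used in \cite{Chien19}, if the angles are distinct and the correlation magnitude is in $(0,1)$. Uncorrelated fading gives $\cN=\ker\vc B$.

Let $\bPi$ be the orthogonal projector onto $\cN^\perp$. Then $\vc B=\vc B\bPi$, $\ker\vc G=\cN$, and $\vc G\succeq\kappa\bPi$. For a set $\cA$ of users, the principal submatrix $\vc G_{\cA\cA}$ therefore has the same kernel as $\bPi_{\cA\cA}$, and
\begin{equation}\label{eq:pinv}
\|\vc G_{\cA\cA}^\dagger\|\le\kappa^{-1}\|\bPi_{\cA\cA}^\dagger\|\le C.
\end{equation}

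\subsection{Uplink Transmission}
Each block starts with $\tau$ pilot symbols, where $0\le\tau<T$:
\begin{equation}
\vc x_{k,s}=[\boldsymbol\phi_k^\Tt,\vc u_{k,s}^\Tt]^\Tt,\qquad\vc u_{k,s}\in\mathbb C^{T-\tau}.
\end{equation}
For $\tau\ge1$, the pilot $\boldsymbol\phi_k$ is one of $\tau$ fixed orthogonal vectors of norm $\nu>0$. The choice $\tau=0$ puts no restriction on the signaling. A user sends \emph{Gaussian data} if its vectors $\vc u_{k,s}$ are $\CN(\vc 0,\vc I)$ and independent of each other and of everything else. Unequal transmit powers are absorbed in $\bar{\vc R}_k$.

The users are split into a set $\cD$ that the cluster decodes and a possibly empty set $\cI$ of outside users. The users in $\cI$ send Gaussian data, which models cells whose codebooks are unknown. The users in $\cD$ encode independent messages over many periods, without feedback and with average power at most one per data symbol. The decoder is arbitrary. The resulting capacity region, in bits per symbol, is denoted by $\mathcal C$.

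\subsection{Learning the Correlation Matrices}
The correlation matrices of different users can be separated if their weights in the received signal vary from block to block. In \cite{NJU18} this is done by changing the pilot allocation. Here the amplitudes of known data symbols play that role.

Let the users in $\cA$ send Gaussian data, and let the other users send fixed vectors of total energy $e_t$ in block $t$. Take $n\ge1$ blocks of one period in which the transmitted symbols are known, and let $\bar e$ be the mean of $e_t$ over them. Let $\vc y_t^l$ be the last column of $\vc Y_t^l$ and $x_{k,t}$ the last entry of $\vc x_{k,t}$. For $k\in\cA$ and all $j$, define
\begin{align}
\hat{\vc R}_k^l&=\sum_t w_t\,(|x_{k,t}|^2-1)\,\vc y_t^l(\vc y_t^l)^\Hh,\label{eq:Rhat}\\
\hat G_{kj}&=\frac1M\sum_l\tr(\hat{\vc R}_k^l\vc R_j^l),
\end{align}
where the weights $w_t$ are proportional to $1/(1+e_t)$ and sum to one. The quantity $\hat G_{kj}$ is used only in the analysis.

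\begin{lemma}\label{le:learn}
For every value of the rotations, $\Exp\{\hat{\vc R}_k^l\}=\vc R_k^l$, $\Exp\{\hat G_{kj}\}=G_{kj}$, and
\begin{align}
\Exp\{\|\hat{\vc R}_k^l\|_F^2\}&\le C(1+\bar e)^2(M+M^2/n),\\
\Exp\{|\hat G_{kj}-G_{kj}|^2\}&\le C(1+\bar e)^2/n.
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:learn}.
\end{proof}

For $n\ll M$, the estimate $\hat{\vc R}_k^l$ is poor as a matrix, but its inner products with the true matrices are accurate. That is all we will need.

\section{Linear Two-Layer Decoding}\label{sec:linear}
In this section $\tau\ge1$ and all users send Gaussian data. Fix a block and a user $k$. Let $\cP$ be the set of users with the same pilot, including $k$, and let $\vc h_j\in\mathbb C^{LM}$ stack the channels of user $j$ in this block.

Let $\cO$ consist of the pilot signals received in this block, all signals received in the other $S-1$ blocks of the period, and the symbols sent in those blocks. A \emph{linear decoder} is any square-integrable combiner $\vc v\in\mathbb C^{LM}$ that is a function of $\cO$. This covers centralized combining and the two-layer decoders of \cite{Chien19}, with any estimator of the correlation matrices. The use-and-then-forget bound \cite{MLYN16} gives the SE $(1-\tau/T)\log(1+\mathrm{SINR}_k)$, where
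\begin{equation}\label{eq:sinr}
\mathrm{SINR}_k=\frac{|\Exp\{\vc v^\Hh\vc h_k\}|^2}{\sum_j\Exp\{|\vc v^\Hh\vc h_j|^2\}-|\Exp\{\vc v^\Hh\vc h_k\}|^2+\Exp\{\|\vc v\|^2\}}.
\end{equation}
Let $\mathrm{SINR}_k^\star$ be the supremum over all linear decoders.

\begin{theorem}\label{th:linear}
Let the spans below be real and taken over $j\in\cP\setminus\{k\}$.
\begin{enumerate}
\item[(i)] If $\vc b_k\notin\operatorname{span}\{\vc b_j\}$, then $\mathrm{SINR}_k^\star=\Theta(M)$.
\item[(ii)] If $\vc b_k\in\operatorname{span}\{\vc b_j\}$ and $\bar{\vc R}_k\notin\operatorname{span}\{\bar{\vc R}_j\}$, then $\mathrm{SINR}_k^\star=\Theta(\min(M,S))$.
\item[(iii)] If $\bar{\vc R}_k\in\operatorname{span}\{\bar{\vc R}_j\}$, then $\mathrm{SINR}_k^\star=\Theta(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:linear}.
\end{proof}

Cases (i) and (iii) are known in substance \cite{Ashikhmin12,BHS18}. Case (i) is attained by element-wise channel estimation, maximum-ratio combining, and LSFD, as in \cite{Chien19}. The new case is (ii), where known correlation matrices would give $\Theta(M)$. It is attained by the bilinear equalizer of \cite{NWJU18} with the estimates \eqref{eq:Rhat}. A single BS with one contaminating user is never in case (i).

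\section{Capacity Region}\label{sec:cap}
A nonlinear receiver can also use the data part of the current block to separate the users, so Theorem~\ref{th:linear} does not bound the capacity. To count what any receiver can resolve, fix a set $\cA$ of users. For a real matrix $\vc W$ with $N$ columns, define the tuple of Hermitian matrices
\begin{equation}\label{eq:F}
F_{\vc W}=\Big(\sum_{k\in\cA}W_{ik}\,\vc x_k\vc x_k^\Hh\Big)_i ,
\end{equation}
with one matrix for each row $i$. We view $F_{\vc W}$ as a real polynomial map of the real and imaginary parts of the data vectors $\vc u_k$, $k\in\cA$. Let
\begin{align}
D_\beta(\cA)&\triangleq\text{maximal rank of the Jacobian of }F_{\vc B},\\
D_R(\cA)&\triangleq\text{maximal rank of the Jacobian of }F_{\bPi}.
\end{align}
These are the dimensions of the two images. They do not depend on $M$ or $S$, and they can be found by evaluating the Jacobians at a random point. Both are nondecreasing in $\cA$. Since $F_{\vc B}$ is a linear function of $F_{\bPi}$, we have $D_\beta\le D_R$.

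The matrices $(\vc Y_s^l)^\Hh\vc Y_s^l/M$ reveal $F_{\vc B}$ without any knowledge of the correlation. The law of a block, given the rotations, depends on the inputs only through $F_{\bPi}$. Thus $D_\beta$ counts the dimensions that the large-scale fading resolves, and $D_R-D_\beta$ counts those that need the correlation. Define
\begin{equation}\label{eq:f}
f(\cA)\triangleq\frac{D_\beta(\cA)}{2T}\log M+\frac{D_R(\cA)-D_\beta(\cA)}{2T}\log M_S .
\end{equation}
We say that two rate regions are \emph{within $\Delta$} of each other if, whenever $(r_k)$ is in one of them, $(\max(r_k-\Delta,0))$ is in the other.

\begin{theorem}\label{th:cap}
There is a constant $C$ such that, for all $M$ and $S$, the capacity region $\mathcal C$ is within $C$ of the set of nonnegative rates that satisfy
\begin{equation}\label{eq:region}
\sum_{k\in\cA}r_k\le f(\cA\cup\cI)-f(\cI)\quad\text{for all }\cA\subseteq\cD .
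\end{equation}
Gaussian data attain this. If the rotations are revealed to the receiver, the statement holds with $M_S$ replaced by $M$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:cap}.
\end{proof}

For $\cI=\emptyset$, the lower bound is obtained from a two-layer structure. Each BS forms the $T\times T$ matrices $(\vc Y_s^l)^\Hh\vc Y_s^l$ and $(\vc Y_s^l)^\Hh\hat{\vc R}_k^l\vc Y_s^l$, where $\hat{\vc R}_k^l$ is learned from the earlier blocks and their symbols. The central station combines them with weights that depend only on $\vc B$ and $\vc G$. No blocks are set aside for learning.

The converse must allow codes whose blocks are dependent, and receivers that process a whole period jointly. It is therefore based on a bound for two arbitrary input arrays $x=\{\vc x_{k,s}\}$ and $x'=\{\vc x'_{k,s}\}$ of one period. Let $\cE(x)=\frac1S\sum_{k,s}\|\vc x_{k,s}\|^2$ and $\vc Y^l=[\vc Y_1^l,\ldots,\vc Y_S^l]$.

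\begin{lemma}\label{le:KL}
Let $\bdel_{k,s}=\vc x_{k,s}\vc x_{k,s}^\Hh-\vc x'_{k,s}(\vc x'_{k,s})^\Hh$. Suppose that, for all $s$,
\begin{equation}\label{eq:close}
\Big\|\sum_k\bdel_{k,s}^*\otimes\bar{\vc R}_k^l\Big\|\le\epsilon,\qquad
\Big\|\sum_k\beta_k^l\bdel_{k,s}\Big\|_F\le\epsilon_0 .
\end{equation}
Then
\begin{multline}\label{eq:KL}
\mathrm{KL}(P_{\vc Y^l|x}\|P_{\vc Y^l|x'})\\
\le CS\big[(1+\epsilon+\cE(x))M_S\,\epsilon^2+M\epsilon_0^2\big].
\end{multline}
If $\vc U_l$ is added to the output, the relative entropy is at most $CSM\epsilon^2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:KL}.
\end{proof}

In words, a change of the input that leaves the received Gram matrices unchanged on average is seen as if the array had only $\min(M,S)$ antennas.

\section{Consequences for Cellular Networks}\label{sec:cons}
The first consequence locates the unknown-correlation model between the two models used in the literature.

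\begin{corollary}\label{co:compare}
The region $\mathcal C$ is within $C(1+\log S)$ of the capacity region for uncorrelated fading with the same gain vectors. It is within $C(1+\log(M/M_S))$ of the capacity region with known correlation matrices.
\end{corollary}

For fixed $S$, spatial correlation thus has no effect on the pre-log factors as $M\to\infty$. For $S\ge M$, not knowing it costs at most a constant.

The second consequence shows that neither bound can be improved in order. Call a set of users \emph{saturating} if it contains $T$ disjoint groups such that the gain vectors in each group span $\mathbb R^L$ and, for $i=1,\ldots,\tau$, all users in group $i$ have the $i$th pilot. For $L=1$, any set of at least $T$ users that contains every pilot is saturating. Let
\begin{equation}
\eta\triangleq\begin{cases}1-\tau/T,&\tau\ge1,\\1-1/(2T),&\tau=0.\end{cases}
\end{equation}

\begin{corollary}\label{co:ceiling}
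Let $\cN=\{\vc 0\}$.
\begin{enumerate}
\item[(a)] If $\cI$ is saturating, then $\mathcal C$ is within $C$ of the cube
\begin{equation}\label{eq:cube}
0\le r_k\le\eta\log\min(M,S),\qquad k\in\cD.
\end{equation}
\item[(b)] If $\cI=\emptyset$ and $\cD$ is saturating, the sum capacity is
\begin{equation}\label{eq:sum}
\frac{L(T^2-\tau^2)}{2T}\log\frac{M}{M_S}+N\eta\log M_S+O(1).
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
Both corollaries are proved in Appendix~\ref{ap:cor}.
\end{proof}

Part (a) describes a fixed cluster in a large network. With known correlation, each user gets $\eta\log M+O(1)$, in agreement with \cite{BHS18}. With unknown correlation, no code or receiver exceeds $\eta\log S+O(1)$, however many antennas are deployed. The loss is bounded if and only if $M/S$ is bounded. The ceiling is attained although the symbols of the outside users are never given to the receiver.

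Part (b), with $\tau=0$, involves no restriction on any user. Up to $M\approx S$, the sum capacity grows with the pre-log factor $N\eta$. Beyond that point the factor drops to $LT/2$, regardless of the number of users.

\section{Conclusion}\label{sec:concl}
We have determined the uplink capacity region of Massive MIMO with unknown spatial correlation to within a constant gap. Large-scale fading coefficients provide an array gain of order $M$, while spatial correlation that lasts for $S$ blocks provides one of order $\min(M,S)$. Linear independence of the correlation matrices therefore does not by itself remove the limit set by pilot contamination. For fixed $S$, unbounded growth must come from what the large-scale fading resolves, as in LSFD.

Two limitations should be kept in mind. The gap is not optimized and may be large, so the results are scaling laws and not numerical predictions. The converse also uses the fact that the uncertainty is isotropic. It does not apply if the receiver knows a structure that the rotations would destroy, such as the Toeplitz form for a calibrated linear array.

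\appendices

\section{Useful Lemmas}
\begin{lemma}\label{le:quad}
Let $\vc z\sim\CN(\vc 0,\vc I)$ and $q=\vc z^\Hh\vc D\vc z$. Then $\Exp\{q\}=\tr(\vc D)$, $\operatorname{Var}(q)=\|\vc D\|_F^2$, and $\Exp\{|q|^4\}\le C(\Exp\{|q|^2\})^2$ with an absolute constant.
\end{lemma}
The last bound is Gaussian hypercontractivity \cite[Ch.~5]{Janson97}. If $\vc a=\vc A_1\vc z$ and $\vc a'=\vc A_2\vc z$, the lemma gives
\begin{equation}\label{eq:bilinear}
\operatorname{Var}(\vc a^\Hh\vc D\vc a')\le\|\operatorname{Cov}(\vc a)\|\,\|\operatorname{Cov}(\vc a')\|\,\|\vc D\|_F^2 .
\end{equation}

\begin{lemma}[{\cite[Th.~II.13]{DS01}}]\label{le:smin}
The smallest singular value of a real $m\times n$ matrix with independent standard Gaussian entries, $m\ge n$, is below $\sqrt m-\sqrt n-t$ with probability at most $e^{-t^2/2}$.
\end{lemma}

\begin{lemma}[{\cite{Wongkew93}, \cite[Ch.~5]{YC04}}]\label{le:cover}
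Let $\mathcal V$ be the image of a real polynomial map whose Jacobian has maximal rank $D$. There is a constant $C$ such that, for all $r\ge\epsilon>0$ and every ball of radius $r$, the part of $\mathcal V$ in that ball meets at most $C(r/\epsilon)^D$ cubes of the grid with side $\epsilon$.
\end{lemma}
This is the standard covering bound for a semialgebraic set of dimension $D$.

\begin{lemma}\label{le:entropy}
Let $\zeta:\mathbb R^n\to\mathbb R^D$ be a polynomial map of degree at most two whose Jacobian has rank $D$ somewhere. If $\vc w$ has independent nondegenerate Gaussian entries, the differential entropy $h(\zeta(\vc w))$ is finite.
\end{lemma}
\begin{proof}
Finite second moments give $h<\infty$. Choose $D$ coordinates $\vc w'$ for which the Jacobian minor $J$ is a nonzero polynomial, and condition on the others. By B\'ezout's theorem, each value has at most $2^D$ preimages with $J\ne0$. A change of variables gives $h(\zeta(\vc w))\ge h(\vc w')+\Exp\{\log|J(\vc w)|\}-D$. The logarithm of the modulus of a nonzero polynomial is integrable under a Gaussian law.
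\end{proof}

\section{Proof of Lemma~\ref{le:learn}}\label{ap:learn}
Condition on the rotations. Given the inputs, $\vc y_t^l$ is Gaussian with covariance $\vc I+\sum_j|x_{j,t}|^2\vc R_j^l$. The factor $g_t=|x_{k,t}|^2-1$ has mean zero, is independent of the other users' symbols, and satisfies $\Exp\{g_t|x_{k,t}|^2\}=1$. The matrices $g_t\vc y_t^l(\vc y_t^l)^\Hh$ therefore have mean $\vc R_k^l$. They are independent over $t$, and Lemma~\ref{le:quad} gives
\begin{equation}
\Exp\{g_t^2\|\vc y_t^l\|^4\}\le CM^2(1+e_t)^2 .
\end{equation}
For any vector $\vc y$, we have $\|\vc y\vc y^\Hh\|_F=\|\vc y\|^2$ and $\vc y^\Hh\vc R_j^l\vc y\le\rho\|\vc y\|^2$. Hence both $\Exp\{\|\hat{\vc R}_k^l-\vc R_k^l\|_F^2\}$ and $M^2\Exp\{|\hat G_{kj}-G_{kj}|^2\}$ are at most $CM^2$ times
\begin{equation}
\sum_tw_t^2(1+e_t)^2=\frac{n}{\big(\sum_t(1+e_t)^{-1}\big)^2}\le\frac{(1+\bar e)^2}{n}.
\end{equation}
The last step is Jensen's inequality. Since $\|\vc R_k^l\|_F^2\le\rho^2M$, the lemma follows.

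\section{Proof of Theorem~\ref{th:linear}}\label{ap:linear}
Correlating with the pilot of user $k$ gives BS $l$ the vector $\vc y^l=\sum_{j\in\cP}\vc h_j^l+\vc n^l$, where $\vc n^l\sim\CN(\vc 0,\nu^{-2}\vc I)$.

\subsection{Lower Bounds}
Let $\vc v^l=\vc A^l\vc y^l$, where the Hermitian matrices $\vc A^l$ depend only on the other blocks. Given those blocks and the rotations, $\vc v^\Hh\vc h_j$ has mean $\sum_l\tr(\vc A^l\vc R_j^l)$ for $j\in\cP$ and mean zero otherwise. By \eqref{eq:bilinear}, its conditional variance is at most $C\sum_l\|\vc A^l\|_F^2$. The same bound holds for the conditional mean of $\|\vc v\|^2$.

The choice $\vc A^l=\vc I$ gives $\mathrm{SINR}_k\ge c$, because $\vc b_k\neq\vc 0$. This settles the lower bound in case (iii), and in case (ii) when $S=1$.

In case (i), choose $\boldsymbol\alpha\in\mathbb R^L$ with $\boldsymbol\alpha^\Tt\vc b_k=1$ and $\boldsymbol\alpha^\Tt\vc b_j=0$ for the other $j\in\cP$. With $\vc A^l=\alpha_l\vc I$, the numerator of \eqref{eq:sinr} is $M^2$ and the denominator is at most $CM$.

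In case (ii), every vector in the kernel of $\vc G_{\cP\cP}$ has a zero $k$th entry. The unit vector $\vc e_k$ is therefore in the range of $\vc G_{\cP\cP}$. By \eqref{eq:pinv}, there is a solution of $\vc G_{\cP\cP}\boldsymbol\omega=\vc e_k$ with $\|\boldsymbol\omega\|\le C$. For $S\ge2$, take $\vc A^l=\sum_{i\in\cP}\omega_i\hat{\vc R}_i^l$, learned from the other $S-1$ blocks. The conditional mean for $j\in\cP$ is then $M\sum_i\omega_i\hat G_{ij}$. By Lemma~\ref{le:learn}, its expectation is $M$ for $j=k$ and zero otherwise, and its variance is at most $CM^2/S$. The same lemma bounds $\Exp\{\|\vc A^l\|_F^2\}$, so
\begin{equation}
\mathrm{SINR}_k\ge\frac{M^2}{C(M+M^2/S)}\ge cM_S .
\end{equation}

\subsection{Upper Bounds}
The Cauchy--Schwarz inequality always gives $\mathrm{SINR}_k\le\Exp\{\|\vc h_k\|^2\}\le CM$. In cases (ii) and (iii), write $\vc b_k=\sum_ja_j\vc b_j$, with the sum over $\cP\setminus\{k\}$ and coefficients that do not depend on $M$. Define
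\begin{equation}
\vc g=\vc h_k-\sum_ja_j\vc h_j,\qquad\bDel^l=\vc R_k^l-\sum_ja_j\vc R_j^l .
\end{equation}
Given the rotations, $\Exp\{\vc g^l(\vc y^l)^\Hh\}=\bDel^l$, and $\tr(\bDel^l)=0$. With $\mu=\Exp\{\|\Exp\{\vc g|\cO\}\|^2\}$, we have
\begin{equation}
|\Exp\{\vc v^\Hh\vc h_k\}|\le\sum_j|a_j|\,|\Exp\{\vc v^\Hh\vc h_j\}|+\sqrt{\mu\,\Exp\{\|\vc v\|^2\}} .
\end{equation}
Another use of the Cauchy--Schwarz inequality yields
\begin{equation}
\mathrm{SINR}_k\le\|\vc a\|^2+\mu .
\end{equation}
In case (iii), we can choose $\vc a$ so that every $\bDel^l$ is zero. Given the rotations, $\vc g$ is then independent of $\cO$, so $\mu=0$. It remains to prove that $\mu\le CS$ in case (ii).

Fix a BS and drop its index. Let $\cW$ be the span of the vectors in $\cO$ that this BS has received. All its channel and noise vectors can be written as $\vc U$ times vectors that are independent of $\vc U$. Let $\boldsymbol\Xi$ be the reflection that fixes $\vc U^\Hh\cW$ and negates its orthogonal complement. It is a function of the unrotated vectors, so replacing $\vc U$ by $\vc U\boldsymbol\Xi$ preserves the joint law. The replacement leaves $\cO$ unchanged and negates the component of $\vc g$ orthogonal to $\cW$. That component therefore has conditional mean zero. It suffices to show that $\Exp\{\|\vc P_{\cW}\vc g\|^2\}\le Cn$, where $n=ST$ and $\vc P_{\cW}$ projects onto $\cW$.

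This is immediate if $M\le4n$, so let $M>4n$. The space $\cW$ is spanned by $\vc y$ and a subspace $\cW_0$ of dimension at most $n$, which comes from the other blocks and the other pilots. Given the rotations, $\cW_0$ is independent of $(\vc g,\vc y)$. Condition on the rotations and on $\cW_0$. Let $\vc P_0$ project onto $\cW_0$, and let $\vc P=\vc I-\vc P_0$. Then
\begin{equation}\label{eq:proj}
\|\vc P_{\cW}\vc g\|^2=\|\vc P_0\vc g\|^2+\frac{|\vc y^\Hh\vc P\vc g|^2}{\|\vc P\vc y\|^2}.
\end{equation}
The first term has mean at most $Cn$. The mean of $\vc y^\Hh\vc P\vc g$ is $\tr(\vc P\bDel)=-\tr(\vc P_0\bDel)$, whose modulus is at most $Cn$. Its variance is at most $CM$. Lemma~\ref{le:quad} thus gives $\Exp\{|\vc y^\Hh\vc P\vc g|^4\}\le C(n^2+M)^2$.

Since $\operatorname{Cov}(\vc y)\succeq\nu^{-2}\vc I$, the variable $\nu^2\|\vc P\vc y\|^2$ stochastically dominates a sum of $M-n$ independent unit exponentials. Here $M-n>3M/4>3$, so $\Exp\{\|\vc P\vc y\|^{-4}\}\le C/M^2$. By the Cauchy--Schwarz inequality, the second term of \eqref{eq:proj} has mean at most $C(n^2+M)/M\le Cn$.

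\section{Proof of Lemma~\ref{le:KL}}\label{ap:KL}
Drop the index $l$ and let $n=ST$. We split the noise into two halves. One half keeps a Gram matrix well conditioned. The other turns a coupling into a bound on relative entropy, a standard device that is also used in \cite{PW16}.

Given $x$, the output $\vc Y\in\mathbb C^{M\times n}$ has the law of $\vc U\vc V+\vc N'$. Here $\vc U$, $\vc V$, and $\vc N'$ are independent, $\vc N'$ has independent $\CN(0,1/2)$ entries, and $\vc V=[\vc V_1,\ldots,\vc V_S]$ is given by
\begin{align}
\operatorname{vec}(\vc V_s)&=\vc K_s^{1/2}\vc z_s,\\
\vc K_s&=\tfrac12\vc I+\sum_k(\vc x_{k,s}\vc x_{k,s}^\Hh)^*\otimes\bar{\vc R}_k ,
\end{align}
with independent $\vc z_s\sim\CN(\vc 0,\vc I)$. Define $\vc K'_s$ and $\vc V'$ from $x'$ by using the \emph{same} vectors $\vc z_s$, and let $\vc z$ stack these vectors.

If $\vc w$ is a unit eigenvector of $\vc K_s^{1/2}-\vc K_s'^{1/2}$ with eigenvalue $d$, then $\vc w^\Hh(\vc K_s-\vc K_s')\vc w=d\,\vc w^\Hh(\vc K_s^{1/2}+\vc K_s'^{1/2})\vc w$. By \eqref{eq:close}, it follows that
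\begin{equation}\label{eq:sqrt}
\|\vc K_s^{1/2}-\vc K_s'^{1/2}\|\le\epsilon,\qquad\|\vc V-\vc V'\|_F\le\epsilon\|\vc z\| .
\end{equation}

\subsection{Reduction to a Distance Between Orbits}
Let $\vc O$ be any unitary matrix that is a measurable function of $(\vc V,\vc V')$. Then $\vc U\vc O$ is Haar distributed and independent of $(\vc V,\vc V')$. Hence $\vc U\vc O\vc V'+\vc N'$ has the law $P_{\vc Y|x'}$. Joint convexity of relative entropy gives, in nats,
\begin{equation}\label{eq:couple}
\mathrm{KL}(P_{\vc Y|x}\|P_{\vc Y|x'})\le2\,\Exp\{\|\vc V-\vc O\vc V'\|_F^2\}.
\end{equation}
The choice $\vc O=\vc I$ gives the bound $2nM\epsilon^2$. It is also valid conditionally on $\vc U$, which proves the last claim of the lemma. If $n>M/32$, then $M\le32TM_S$, and \eqref{eq:KL} follows as well.

Assume from now on that $n\le M/32$, so that $M_S=S$. Let $\bGam=\vc V^\Hh\vc V$ and $\bGam'=\vc V'^\Hh\vc V'$. In the polar decompositions of $\vc V$ and $\vc V'$, the isometric factors can be mapped onto each other by a unitary matrix $\vc O$. For this matrix,
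\begin{equation}\label{eq:polar}
\|\vc V-\vc O\vc V'\|_F^2=\|\bGam^{1/2}-\bGam'^{1/2}\|_F^2\le\frac{\|\bGam-\bGam'\|_F^2}{\lambda_{\min}(\bGam)}.
\end{equation}
To see the inequality, use an eigenbasis of $\bGam$ on the left and one of $\bGam'$ on the right. Entry $(i,j)$ of $\bGam-\bGam'$ is then $\sqrt{\lambda_i}+\sqrt{\lambda_j'}$ times the same entry of $\bGam^{1/2}-\bGam'^{1/2}$.

\subsection{The Smallest Eigenvalue}
In law, $\vc V$ is a signal matrix with $n$ columns plus an independent matrix with $\CN(0,1/2)$ entries. Project onto an $(M-n)$-dimensional subspace that is orthogonal to the signal columns. What remains is $(\vc H_1+\mathrm i\vc H_2)/2$, where $\vc H_1$ and $\vc H_2$ are independent real standard Gaussian matrices of size $(M-n)\times n$. By keeping only the real part of its product with a complex vector, we see that its smallest singular value is at least half that of $[\vc H_1,\vc H_2]$. Lemma~\ref{le:smin}, with $t=\sqrt M/5$, shows that the event
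\begin{equation}
\mathcal B=\{\lambda_{\min}(\bGam)<M/16\}
\end{equation}
has probability at most $e^{-M/50}$.

\subsection{The Difference of the Gram Matrices}
Write column $i$ of $\vc V$ and $\vc V'$ as $\vc A_i\vc z$ and $\vc A_i'\vc z$. These matrices have $M$ rows, and $\|\vc A_i-\vc A_i'\|\le\epsilon$ by \eqref{eq:sqrt}. If column $i$ belongs to block $s$, then $\|\vc A_i\|^2$ and $\|\vc A_i'\|^2$ are at most $\frac12+\epsilon+\rho\sum_k\|\vc x_{k,s}\|^2$. Entry $(i,j)$ of $\bGam-\bGam'$ is the quadratic form in $\vc z$ with the matrix
\begin{equation}
(\vc A_i-\vc A_i')^\Hh\vc A_j+\vc A_i'^\Hh(\vc A_j-\vc A_j').
\end{equation}
Both terms have rank at most $M$. By Lemma~\ref{le:quad}, the entry has variance at most $2M\epsilon^2(\|\vc A_j\|^2+\|\vc A_i'\|^2)$. The mean of $\bGam-\bGam'$ is block diagonal, with the blocks $M\sum_k\beta_k\bdel_{k,s}$. Summing over all entries gives
\begin{equation}\label{eq:gram}
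\Exp\{\|\bGam-\bGam'\|_F^2\}\le CMS^2\epsilon^2(1+\epsilon+\cE(x))+SM^2\epsilon_0^2 .
\end{equation}

In \eqref{eq:couple}, use the matrix $\vc O$ from \eqref{eq:polar} outside $\mathcal B$ and $\vc O=\vc I$ on $\mathcal B$. The first part contributes at most $32/M$ times the right-hand side of \eqref{eq:gram}. By \eqref{eq:sqrt} and the Cauchy--Schwarz inequality, the second contributes at most
\begin{equation}
2\epsilon^2\sqrt{\Exp\{\|\vc z\|^4\}}\,e^{-M/100}\le C\epsilon^2nMe^{-M/100}\le CS\epsilon^2 .
\end{equation}
Adding the two parts proves \eqref{eq:KL}.

\section{Proof of Theorem~\ref{th:cap}}\label{ap:cap}
Let $X$ and $Y$ be all inputs and outputs of one period, and let $\cA$ be any set of users. We first prove that
\begin{equation}\label{eq:up}
I(X_\cA;Y|X_{\cA^c})\le STf(\cA)+CS\big(1+\Exp\{\cE(X)\}\big)
\end{equation}
for every input distribution. We then prove that
\begin{equation}\label{eq:low}
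I(X_\cA;Y|X_{\cA^c})\ge STf(\cA)-CS\big(1+\Exp\{\cE(X)\}\big)
\end{equation}
if the users in $\cA$ send Gaussian data. Tuples of Hermitian matrices are identified isometrically with real vectors, and we omit the argument of $D_\beta$ and $D_R$.

\subsection{Proof of the Upper Bound \eqref{eq:up}}
Give the inputs of $\cA$ in block $s$ a label $Q_s$ with three parts:
\begin{itemize}
\item the integer $J_s=1+\lfloor\sum_{k\in\cA}\|\vc x_{k,s}\|^2\rfloor$;
\item the cube that contains $F_{\bPi}$ in the grid with side $M_S^{-1/2}$;
\item the cube that contains $F_{\vc B}$ in the grid with side $M^{-1/2}$.
\end{itemize}
Since $\|F_{\bPi}\|\le J_s$, Lemma~\ref{le:cover} shows that the second part takes at most $C(J_s\sqrt{M_S})^{D_R}$ values for a given $J_s$. The second part confines $F_{\vc B}$, a fixed linear function of $F_{\bPi}$, to a ball of radius $CM_S^{-1/2}$. By the same lemma, the third part then takes at most $C(M/M_S)^{D_\beta/2}$ values. Moreover, $H(J_s)$ and $\Exp\{\log J_s\}$ are at most $C\Exp\{J_s\}$. Hence
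\begin{equation}\label{eq:HQ}
H(Q_s)\le Tf(\cA)+C\Exp\{J_s\}.
\end{equation}

Fix one representative input for each label. Let $X'$ be obtained from $X$ by replacing the inputs of $\cA$ in every block by their representative. Then $X'$ is a function of $X_{\cA^c}$ and $Q=(Q_1,\ldots,Q_S)$. Mutual information is at most the mean relative entropy to any reference law, so
\begin{align}
I(X_\cA;Y|X_{\cA^c})&\le H(Q)+I(X_\cA;Y|Q,X_{\cA^c})\notag\\
&\le\sum_sH(Q_s)+\Exp\{\mathrm{KL}(P_{Y|X}\|P_{Y|X'})\}.\label{eq:split}
\end{align}
We apply Lemma~\ref{le:KL} to $X$ and $X'$. By \eqref{eq:null}, the first sum in \eqref{eq:close} is unchanged if each $\bdel_{k,s}$ is replaced by $\sum_j\Pi_{kj}\bdel_{j,s}$. These matrices are the components of the difference between two values of $F_{\bPi}$ in the same cube. Thus \eqref{eq:close} holds with $\epsilon=CM_S^{-1/2}$, and likewise with $\epsilon_0=CM^{-1/2}$. The BSs are independent given the inputs, so the relative entropy in \eqref{eq:split} is at most $CS(1+\cE(X))$. Together with \eqref{eq:HQ}, this proves \eqref{eq:up}.

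\subsection{Proof of the Lower Bound \eqref{eq:low}}
Fix the inputs of $\cA^c$. Let $e_s$ be their energy in block $s$, and let $e$ be the mean of $e_s$ over the period. Let $\bar e_s$ be the mean over the blocks before $s$, with $\bar e_1=0$. Let $\mathcal F_s$ consist of $Y$ and the inputs of $\cA$ in the blocks before $s$. The inputs $X_{\cA,s}$ of different blocks are independent, so
\begin{equation}\label{eq:chain}
I(X_\cA;Y)=\sum_{s=1}^SI(X_{\cA,s};\mathcal F_s).
\end{equation}
We estimate $F_{\vc B}$ and $F_{\bPi}$ in block $s$ from $\mathcal F_s$. Set $v_s=(1+e_s)^2(1+\bar e_s)^2$. By \eqref{eq:bilinear}, the matrices
\begin{equation}
\frac1M(\vc Y_s^l)^\Hh\vc Y_s^l-\vc I-\sum_{j\notin\cA}\beta_j^l\vc x_{j,s}\vc x_{j,s}^\Hh
\end{equation}
estimate $F_{\vc B}$ with mean-squared error at most $Cv_s/M$.

For $s\ge2$, learn $\hat{\vc R}_k^l$ from the first $s-1$ blocks and form, for $k\in\cA$,
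\begin{equation}
\vc Z_k=\frac1M\sum_l\Big((\vc Y_s^l)^\Hh\hat{\vc R}_k^l\vc Y_s^l-\tr(\hat{\vc R}_k^l)\vc I\Big).
\end{equation}
Given the rotations, the earlier blocks, and the current inputs, $\vc Z_k$ has mean $\sum_j\hat G_{kj}\vc x_{j,s}\vc x_{j,s}^\Hh$. By \eqref{eq:bilinear}, the conditional variance of each entry is at most
\begin{equation}
\frac{C}{M^2}\Big(1+\sum_j\|\vc x_{j,s}\|^2\Big)^2\sum_l\|\hat{\vc R}_k^l\|_F^2 .
\end{equation}
The current inputs are independent of the earlier blocks, so Lemma~\ref{le:learn} gives
\begin{equation}\label{eq:Z}
\Exp\Big\{\Big\|\vc Z_k-\sum_jG_{kj}\vc x_{j,s}\vc x_{j,s}^\Hh\Big\|_F^2\Big\}\le\frac{Cv_s}{\min(M,s)} .
\end{equation}
Subtract the known terms with $j\notin\cA$. Let $\bPi_\cA$ consist of the columns of $\bPi$ indexed by $\cA$, and apply $\bPi_\cA\vc G_{\cA\cA}^\dagger$ to the resulting tuple. This matrix is bounded by \eqref{eq:pinv}. It satisfies $\bPi_\cA\vc G_{\cA\cA}^\dagger\vc G_{\cA\cA}=\bPi_\cA$, because $\bPi_\cA$ and $\vc G_{\cA\cA}$ have the same kernel. We have therefore estimated $F_{\bPi}$ with mean-squared error at most $Cv_s/\min(M,s)$. For $s=1$, the zero estimate meets this bound.

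Take a point at which the Jacobians of $F_{\vc B}$ and $F_{\bPi}$ both have maximal rank. Choose $D_\beta$ coordinates of $F_{\vc B}$ with independent gradients there. Add $D_R-D_\beta$ coordinates of $F_{\bPi}$ so that all $D_R$ gradients are independent, and call the resulting vector $\zeta$. This choice does not depend on $M$, $S$, or $s$, so $h(\zeta)$ is a finite constant by Lemma~\ref{le:entropy}. If $\hat\zeta$ is the estimate constructed above, the Gaussian maximum-entropy bound yields
\begin{align}
I(X_{\cA,s};\mathcal F_s)&\ge h(\zeta)-\frac12\sum_i\log\big(2\pi\mathrm e\,\Exp\{(\zeta_i-\hat\zeta_i)^2\}\big)\notag\\
&\ge\frac{D_\beta}2\log M+\frac{D_R-D_\beta}2\log\min(M,s)\notag\\
&\quad-C(1+\log v_s).\label{eq:block}
\end{align}
To sum over $s$, we use
\begin{equation}
\min(M,s)\ge\frac sSM_S,\qquad1+\bar e_s\le\frac{2S}s(1+e).
\end{equation}
We also have $\sum_s\log(S/s)\le CS$ and $\sum_s\log(1+e_s)\le CSe$. By \eqref{eq:chain} and \eqref{eq:block}, $I(X_\cA;Y)\ge STf(\cA)-CS(1+e)$. Averaging over the inputs of $\cA^c$ proves \eqref{eq:low}.

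\subsection{The Capacity Region}
The channel from $X_\cD$ to $Y$ is a multiple-access channel that is memoryless from period to period. For $\cA\subseteq\cD$, the chain rule gives
\begin{multline}\label{eq:diff}
I(X_\cA;Y|X_{\cD\setminus\cA})\\
=I(X_{\cA\cup\cI};Y|X_{\cD\setminus\cA})-I(X_\cI;Y|X_\cD).
\end{multline}

By Fano's inequality, $ST\sum_{k\in\cA}r_k$ is at most the average of \eqref{eq:diff} over the periods of a code, up to a vanishing term \cite[Ch.~4]{EK11}. Apply \eqref{eq:up} to the first term on the right and \eqref{eq:low} to the second. The latter is allowed since the users in $\cI$ send Gaussian data. Both bounds are affine in the energy, whose average is bounded. Every achievable rate tuple therefore satisfies
\begin{equation}\label{eq:outer}
\sum_{k\in\cA}r_k\le f(\cA\cup\cI)-f(\cI)+C .
\end{equation}

Conversely, let all users send Gaussian data. Apply \eqref{eq:low} to the first term and \eqref{eq:up} to the second. Then \eqref{eq:diff} is at least $ST(f(\cA\cup\cI)-f(\cI)-C)$. By the multiple-access coding theorem, a rate tuple is achievable if $ST\sum_{k\in\cA}r_k$ is at most \eqref{eq:diff} for every $\cA$.

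Finally, $f$ is nondecreasing, since $2Tf=D_\beta\log(M/M_S)+D_R\log M_S$. Given a rate tuple and a set $\cA$, apply \eqref{eq:outer} or \eqref{eq:region} to the users in $\cA$ whose rates exceed $C$. If there are any, reducing each rate by $C$ reduces their sum by at least $C$. If there are none, the reduced sum is zero. This proves both inclusions.

If the rotations are revealed, the same proof works with $M$ in place of $M_S$. For \eqref{eq:up}, use grids with side $M^{-1/2}$ and the last claim of Lemma~\ref{le:KL}. For \eqref{eq:low}, use $\vc R_k^l$ in place of $\hat{\vc R}_k^l$ in every block, so that \eqref{eq:Z} holds with $M$ in the denominator.

\section{Proof of Corollaries~\ref{co:compare} and~\ref{co:ceiling}}\label{ap:cor}
Uncorrelated fading satisfies Assumption~\ref{as:1} with $\cN=\ker\vc B$. The maps $F_{\vc B}$ and $F_{\bPi}$ are then linear functions of each other, so \eqref{eq:f} reduces to its first term. This differs from \eqref{eq:f} by at most $C\log S$. Replacing $M_S$ by $M$ changes \eqref{eq:f} by at most $C\log(M/M_S)$. Corollary~\ref{co:compare} now follows from Theorem~\ref{th:cap}.

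For Corollary~\ref{co:ceiling}, we have $\bPi=\vc I$, so $D_R(\cA)$ is $|\cA|$ times the dimension of the set of matrices $\vc x_k\vc x_k^\Hh$. If $\tau\ge1$, this matrix determines $\vc u_k$ linearly and the dimension is $2(T-\tau)$. If $\tau=0$, only a phase is lost and the dimension is $2T-1$. In both cases,
\begin{equation}\label{eq:DR}
D_R(\cA)=2T\eta|\cA| .
\end{equation}

The upper-left $\tau\times\tau$ block of each matrix in $F_{\vc B}$ is constant, so $D_\beta(\cA)\le L(T^2-\tau^2)$. We show that equality holds if $\cA$ is saturating. Evaluate the Jacobian at a point where $\vc u_k=\vc 0$ in the groups $i\le\tau$ and $\vc u_k=\vc e_{i-\tau}$ in the groups $i>\tau$. Its range contains
\begin{equation}
\vc b_k\otimes(\vc a\vc x_k^\Hh+\vc x_k\vc a^\Hh)
\end{equation}
for every user $k$ in a group and every $\vc a\in\mathbb C^T$ that vanishes on the pilot positions. The gain vectors of each group span $\mathbb R^L$, and the pilots span $\mathbb C^\tau$. The first $\tau$ groups therefore generate all $L$-tuples of Hermitian matrices that are supported on the two off-diagonal blocks. Modulo these tuples, the remaining groups generate all tuples supported on the lower-right block. Hence
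\begin{equation}\label{eq:Db}
D_\beta(\cA)=L(T^2-\tau^2).
\end{equation}

In part (a), \eqref{eq:Db} holds for $\cI$ and for all its supersets. Together with \eqref{eq:DR}, this gives $f(\cA\cup\cI)-f(\cI)=|\cA|\eta\log M_S$, so \eqref{eq:region} is the cube \eqref{eq:cube}. In part (b), the sum rate $I(X;Y)/(ST)$ is achievable with Gaussian data. By \eqref{eq:low} and \eqref{eq:outer}, the sum capacity is $f(\cD)+O(1)$, which equals \eqref{eq:sum} by \eqref{eq:DR} and \eqref{eq:Db}.

\end{document}
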